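\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[Stability of rank-one factors: an elementary proof]{An elementary proof of the stability of fiberwise Anosov rank-one factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damjanovi\'c and Zhang showed that a fiberwise Anosov rank-one factor of a smooth Anosov $\ZZ^k$-action survives $C^1$-small smooth perturbations. We give an elementary proof of their theorem. The perturbed fibers solve a functional equation in a H\"older space, and one linear estimate shows that these solutions form a smooth family. The proof needs no Lyapunov exponents, Pesin theory, plaque expansivity or regularity theory of holonomies.
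\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeomorphism of a closed manifold $M$ is Anosov when $TM$ is the sum of two invariant subbundles, one uniformly contracted and the other uniformly expanded. A smooth $\ZZ^k$-action is Anosov when one of its elements is. On a nilmanifold, an Anosov diffeomorphism is conjugate to an automorphism \cite{Fr,Ma}, but usually not smoothly. For actions with $k\ge2$, the conjugacy is smooth as soon as the linearized action has no rank-one factor \cite{KSp,FKS,RHW}. The Katok--Spatzier conjecture predicts that, on any closed manifold, smooth rank-one factors are the only obstruction to an Anosov action being algebraic.

Damjanovi\'c and Zhang \cite{DZ} asked whether this obstruction is itself stable under perturbation. For $\RR^k$-actions it is not, by work of Vinhage \cite{Vi}. For $\ZZ^k$-actions, they proved stability when some element $f_0$ preserves each fiber of the factor $\pi_0$ and is Anosov on it. This note gives a simpler proof of that result (Theorem~\ref{thm main}).

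Structural stability provides a conjugacy $h$ to the perturbed action, and the problem is to show that the continuous factor $\pi=\pi_0\circ h^{-1}$ is smooth for a suitable atlas on the base. The proof in \cite{DZ} studies the center foliation of the perturbation $f$ of $f_0$. This foliation exists by plaque expansivity and the persistence theory of \cite{HPS}. Pesin's stable manifold theorem shows that all center exponents vanish, and a subadditive argument turns this into uniform subexponential growth. The holonomies between center leaves are then smooth by \cite{PSW}, the fibers are smooth by \cite[Lemma~4.1]{KSa}, and Journ\'e's lemma \cite{Jo} concludes. A related scheme appears in \cite{GKS}.

We treat a whole fiber as a single point of a Banach space. Locally in the base, the fibers of $\pi$ are the images of H\"older maps $u_y$ which all solve one equation,
\[
u\circ g=f\circ u,
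\]
with $g$ a fixed Anosov diffeomorphism. If we also record the center coordinate of $u$ at one point, the linearization of this equation is bounded below, as one sees by summing geometric series. This forces the solutions to form a smooth family. The family supplies the charts on the base, and also curves in the center direction along which $\pi$ is linear. Since $\pi$ is constant along stable and unstable manifolds, it is smooth in a full set of directions. A calculus lemma, which we prove, then shows that it is smooth.

The dynamical input is thus reduced to structural stability, persistence of an invariant splitting, and the stable manifold theorem. None of the steps of \cite{DZ} listed above is used.

Several ingredients have well-known sources. The passage from the action to the single map $f$ follows \cite{DZ}. Treating a conjugacy as a zero of a map between function spaces goes back to Moser \cite{Mo} and Mather, and this was used to obtain smooth dependence on parameters in \cite{LMM,Co}. There the linearization is invertible, whereas ours is not surjective. Summation along stable and unstable manifolds is Liv\v{s}ic's technique \cite{Li}. The calculus lemma is a variant of Journ\'e's lemma for any number of directions; see \cite{RT} for several foliations under additional hypotheses. Its proof combines polynomial interpolation and Campanato's criterion, as in \cite{Jo}, with an iteration over scales in the manner of Caffarelli \cite{Caf}.

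\section{Formulation of the results}

Throughout, $M$ is a closed manifold and smooth means $C^\infty$. Two actions are $C^1$-close if their generators are. The terminology is that of \cite{DZ}.

\begin{definition}
A \emph{smooth rank-one factor} of $\alpha:\ZZ^k\curvearrowright M$ is a smooth submersion $\pi:M\to N$, with $\dim N\ge1$, such that
\[
\pi\circ\alpha(\mathbf n)=q^{\sigma(\mathbf n)}\circ\pi,\qquad \mathbf n\in\ZZ^k,
\]
for a smooth diffeomorphism $q$ of $N$ and a surjective homomorphism $\sigma:\ZZ^k\to\ZZ$. One may first restrict to a subgroup of finite index, or lift the action to a finite cover.
\end{definition}

\begin{definition}
Let $\pi:M\to N$ be a smooth fiber bundle with closed connected fibers. A smooth diffeomorphism is \emph{fiberwise Anosov over the identity (FAOI)} with respect to $\pi$ if it preserves every fiber and is Anosov on it. A smooth rank-one factor $\pi$ is \emph{fiberwise Anosov} if some element of the action is FAOI with respect to $\pi$.
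\end{definition}

\begin{mainthm}[{\cite[Theorem~1]{DZ}}]\label{thm main}
Suppose that $\pi_0$ is a fiberwise Anosov rank-one factor of a smooth Anosov action $\alpha_0:\ZZ^k\curvearrowright M$, where $k\ge2$. Every smooth action $\alpha$ in a $C^1$-neighborhood of $\alpha_0$ has a fiberwise Anosov rank-one factor $\pi$. Its fibers are the images of the fibers of $\pi_0$ under the structural stability conjugacy $h$.
\end{mainthm}

As in \cite{DZ}, the fiber maps are not assumed to be transitive, and the perturbation need not be small in any norm stronger than $C^1$.

\section{Preliminaries}

The letter $C$ denotes constants that may change from line to line.

\subsection{Anosov diffeomorphisms}
Let $g$ be an Anosov diffeomorphism of a closed manifold. There is $\lambda<1$ such that $d(g^nx,g^nx')\le C\lambda^n d(x,x')$ for $x'\in W^s_{\rm loc}(x)$ and $n\ge0$, and likewise for $g^{-1}$ and $W^u_{\rm loc}$. For nearby points $x,x'$, the set $W^s_{\rm loc}(x)\cap W^u_{\rm loc}(x')$ contains a point within $Cd(x,x')$ of both. This is the \emph{local product structure}. We use structural stability in the following form.

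\begin{lemma}\label{lem stability}
There are $\delta,\kappa,C>0$ such that, for each $g'$ in a $C^1$-neighborhood of $g$, exactly one continuous map $h_{g'}$ satisfies $h_{g'}\circ g=g'\circ h_{g'}$ and $d_{C^0}(h_{g'},\Id)\le\delta$. It is a homeomorphism, it depends continuously on $g'$ in the $C^0$ topology, and
\[
d(h_{g'}x,h_{g'}x')\le C\,d(x,x')^\kappa .
\]
\end{lemma}

See \cite[\S18.2 and \S19.1]{KH}. We recall why the constants are uniform. Invariant cone fields give $\delta$, $C$ and $\nu<1$, independent of $g'$, such that two points whose $g'$-orbits are $3\delta$-close for times $|j|\le n$ are $C\nu^n$-close. If $g^{\pm1}$ are $\Lambda$-Lipschitz and $d(x,x')\le\delta\Lambda^{-n}$, this applies to $h_{g'}x$ and $h_{g'}x'$, which gives the H\"older bound. Continuity in $g'$ then follows from uniqueness and the Arzel\`a--Ascoli theorem.

\subsection{Partially hyperbolic systems}

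\begin{lemma}\label{lem splitting}
Let $f_0$ be FAOI with respect to $\pi_0:M\to N$. Fix $\lambda<1$ close enough to $1$, and any $\mu\in(1,\lambda^{-1})$. Every smooth diffeomorphism $f$ sufficiently $C^1$-close to $f_0$ has a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, with $\dim E^c=\dim N$, such that for $n\ge0$
\begin{equation}\label{eq rates}
\|Df^n|_{E^s}\|\le C\lambda^n,\qquad
\|Df^{-n}|_{E^u}\|\le C\lambda^n,\qquad
\|Df^{\pm n}|_{E^c}\|\le C\mu^n .
\end{equation}
The bundles $E^s$ and $E^u$ are tangent to foliations $\W^s$ and $\W^u$ with uniformly smooth leaves, which are contracted by $f$ and $f^{-1}$ respectively.
\end{lemma}

\begin{proof}
Since $N$ is compact, $Df_0$ is uniformly hyperbolic on $\ker D\pi_0$. It is an isometry on the quotient bundle $\pi_0^*TN$. Hence the graph transform gives an invariant complement to $\ker D\pi_0$, on which all iterates of $Df_0$ are uniformly bounded. Such a splitting persists under $C^1$-small perturbations, with an arbitrarily small change in the rates. The last assertion is the stable manifold theorem. For both facts see \cite[Chapters~3 and~4]{Pe}.
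\end{proof}

\subsection{Two regularity lemmas}
Neither lemma involves dynamics. An operator $T$ is \emph{bounded below} if $\|v\|\le C\|Tv\|$ for all $v$. This is an open condition, with locally uniform $C$.

\begin{lemma}\label{lem implicit}
Let $\Psi:X\to Y$ be a smooth map of Banach spaces, and let $w$ be a continuous map from an open subset of $\RR^c$ to $X$. If $\Psi\circ w$ is smooth and each $T_t=D\Psi(w(t))$ is bounded below, then $w$ is smooth.
\end{lemma}

\begin{proof}
Put $\Delta=w(t+se_i)-w(t)$. As $s\to0$,
\[
T_t\Delta+o(\|\Delta\|)=s\,\partial_i(\Psi\circ w)(t)+o(s).
\]
The lower bound gives $\|\Delta\|=O(s)$. Thus $T_t(\Delta/s)$ converges, and so does $\Delta/s$. Hence $\partial_iw$ exists and $T_t\,\partial_iw(t)=\partial_i(\Psi\circ w)(t)$. This identity and the locally uniform lower bound show that $\partial_iw$ is continuous, so $w$ is $C^1$.

The hypotheses now hold for $(w,\partial_iw)$ and the map $(u,v)\mapsto(\Psi(u),D\Psi(u)v)$, whose derivative is block triangular with both diagonal blocks equal to $T_t$. By induction, $w$ is $C^r$ for every $r$.
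\end{proof}

Let $X$ be a continuous vector field. We call a function $\phi$ \emph{uniformly smooth in the direction $X$} if, near every point, there are curves $\gamma_z:[-s_0,s_0]\to M$ with
\[
\gamma_z(0)=z,\qquad \gamma_z'(0)=X(z),
\]
such that, for each $r$, the $C^r$ norms of $\gamma_z$ and $\phi\circ\gamma_z$ are bounded independently of $z$. The curves need not be integral curves of $X$.

\begin{lemma}\label{lem directions}
Let $X_1,\dots,X_n$ be a continuous frame on an open subset of $M$. A continuous function that is uniformly smooth in each direction $X_i$ is smooth.
\end{lemma}

The proof is in Section~\ref{sec directions}.

\section{Proofs}

\subsection{FAOI diffeomorphisms}
Theorem~\ref{thm main} will follow from a statement about one diffeomorphism.

\begin{proposition}\label{prop single}
Let $f_0$ be FAOI with respect to $\pi_0:M\to N$, and let $\kappa>0$. Suppose that $f$ is smooth and sufficiently $C^1$-close to $f_0$, depending on $\kappa$, and that $h\circ f_0=f\circ h$ for a $\kappa$-H\"older homeomorphism $h$. Then the topological manifold $N$ has a smooth structure for which $\pi=\pi_0\circ h^{-1}$ is a smooth fiber bundle, and $f$ is FAOI with respect to $\pi$.
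\end{proposition}

We first parametrize the fibers of $\pi$. Cover $N$ by finitely many open sets $V$, each relatively compact in a trivializing domain. On $\pi_0^{-1}(V)=F\times V$ write $f_0(x,y)=(g_y(x),y)$. Take the sets $V$ so small that all $g_y$, $y\in V$, lie in the neighborhood given by Lemma~\ref{lem stability} for a single Anosov map $g$ of $F$. Define $u_y:F\to M$ by $u_y(x)=h(h_{g_y}(x),y)$. Then $(x,y)\mapsto u_y(x)$ is a homeomorphism from $F\times V$ onto $\pi^{-1}(V)$, and
\begin{equation}\label{eq u}
u_y\circ g=f\circ u_y,\qquad \pi\circ u_y\equiv y .
\end{equation}

Next we fix the constants. Let $\lambda$ be as in Lemma~\ref{lem splitting}, and also a contraction rate for the finitely many maps $g$. Let $\Lambda>1$ be a Lipschitz constant for the maps $g^{\pm1}$. Choose $\beta\in(0,\frac12)$, and then $\mu>1$, so that the $u_y$ are uniformly $2\beta$-H\"older and
\begin{equation}\label{eq constants}
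\lambda\Lambda^\beta<1,\qquad \mu\lambda^\beta<1 .
\end{equation}
These choices depend only on $f_0$ and $\kappa$. The closeness we require of $f$ is that Lemma~\ref{lem splitting} holds with this $\mu$. From now on, $C$ may depend on $f$ and $h$.

Embed $M$ in $\RR^m$, and extend $f$ to a smooth map of $\RR^m$ which, near $M$, is constant in the normal directions. At points of $M$ we then have a splitting $\RR^m=(E^s\oplus TM^\perp)\oplus E^c\oplus E^u$, and $Df$ annihilates $TM^\perp$. The first summand, which we call stable, is therefore forward invariant and obeys the first bound in \eqref{eq rates}.

Fix $V$, and let $\B=C^\beta(F,\RR^m)$ with norm $\|v\|_\beta=\|v\|_0+[v]_\beta$. The inequality $[v]_\beta^2\le2\|v\|_0[v]_{2\beta}$ shows that $y\mapsto u_y\in\B$ is continuous. By \eqref{eq u}, each $u_y$ is a zero of
\[
\Phi:\B\to\B,\qquad \Phi(u)=u\circ g-f\circ u .
\]
This map is smooth. Indeed, the first term is bounded and linear, and the second is smooth by Taylor's formula, since $C^\beta(F)$ is a Banach algebra.

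The next lemma is the main estimate.

\begin{lemma}\label{lem linear}
Let $u=u_y$ and $L=D\Phi(u)$, so that $Lv=v\circ g-(Df\circ u)\,v$.
\begin{enumerate}
\item For all $v\in\B$ we have $\|v\|_\beta\le C(\|Lv\|_\beta+\|v\|_0)$.
\item If $Lv=0$, then $v(x)\in E^c(u(x))$ for all $x$, and $v$ vanishes everywhere or nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,x'\in F$, put $x_n=g^nx$, $x_n'=g^nx'$ and $\Delta_n=v(x_n)-v(x_n')$. Then
\[
\Delta_{n+1}=Df(u(x_n))\,\Delta_n+\eta_n,
\]
where
\[
\eta_n=\bigl(Df(u(x_n))-Df(u(x_n'))\bigr)v(x_n')+Lv(x_n)-Lv(x_n').
\]
With $K=\|Lv\|_\beta+\|v\|_0$, we have $|\eta_n|\le CK\,d(x_n,x_n')^\beta$.

Split this recursion into its three components along the $f$-orbit $u(x_n)$. Since $\Delta_n$ is bounded, we can solve for the stable component from $n=-\infty$ and for the unstable one from $n=+\infty$. Suppose that $x'\in W^s_{\rm loc}(x)$. Then $\mu^n|\Delta_n|=O((\mu\lambda^\beta)^n)$ tends to $0$ as $n\to+\infty$, so we can also solve for the center component from $n=+\infty$. By \eqref{eq rates},
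\begin{equation}\label{eq series}
|\Delta_0|\le C\sum_{n\in\ZZ}\lambda^{|n|}|\eta_n|+C\sum_{n\ge0}\mu^{n}|\eta_n| .
\end{equation}
Use $d(x_n,x_n')\le\Lambda^{|n|}d(x,x')$ in the first sum and $d(x_n,x_n')\le C\lambda^nd(x,x')$ in the second. Both series converge by \eqref{eq constants}, and we get
\[
|v(x)-v(x')|\le CK\,d(x,x')^\beta .
\]
For $x'\in W^u_{\rm loc}(x)$ the argument is the same, with the center component solved from $n=-\infty$. The local product structure extends the bound to all nearby pairs, and distant pairs are controlled by $\|v\|_0$. This proves (1).

If $Lv=0$, then $n\mapsto v(x_n)$ is a bounded two-sided orbit of $Df$, so it lies in $E^c$. Suppose also that $v(x')=0$. As $Df$ is invertible on $E^c$, all $v(x_n')$ vanish, and hence so do all $\eta_n$. By \eqref{eq series} and its unstable version, $v$ vanishes on the local stable and unstable manifolds of $x'$. The zero set of $v$ is therefore open, by the local product structure. It is also closed, and $F$ is connected. This proves (2).
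\end{proof}

We can now construct the charts. Let $c=\dim N$.

\begin{lemma}\label{lem chart}
Each $y_0\in V$ has a neighborhood $U$ and a homeomorphism $\tau$ from $U$ onto an open subset of $\RR^c$ such that $w(t)=u_{\tau^{-1}(t)}$ is a smooth map into $\B$. For all $t$ and $x$, the vectors $\partial_iw(t)(x)$, $1\le i\le c$, form a basis of $E^c(w(t)(x))$.
\end{lemma}

\begin{proof}
Choose $p\in F$ and a linear map $\ell:\RR^m\to\RR^c$ that is injective on $E^c(u_{y_0}(p))$. Put
\[
\Psi(u)=\bigl(\Phi(u),\,\ell(u(p))\bigr),\qquad \tau(y)=\ell(u_y(p)),
\]
so that $\Psi(u_y)=(0,\tau(y))$. By Lemma~\ref{lem linear}(2), $D\Psi(u_{y_0})$ is injective. It is also bounded below. Otherwise there are unit vectors $v_j\in\B$ whose images tend to $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. By Lemma~\ref{lem linear}(1) it converges in $\B$, and its limit is a unit vector in the kernel, which is impossible.

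Hence, on a small ball around $u_{y_0}$, the derivative $D\Psi$ is bounded below and, by the mean value inequality, $\Psi$ is injective. Let $U$ be the set of $y$ for which $u_y$ lies in this ball. The $u_y$ are distinct by \eqref{eq u}, so the continuous map $\tau$ is injective on $U$. By invariance of domain, it is a homeomorphism onto an open set. Now
\[
\Psi(w(t))=(0,t),
\]
so $w$ is smooth by Lemma~\ref{lem implicit}. Differentiating this identity in a direction $\xi\ne0$ shows that $Dw(t)\xi$ is a nonzero element of $\ker D\Phi(w(t))$. By Lemma~\ref{lem linear}(2), it is a nowhere vanishing section of $E^c$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop single}]
Let $\phi=\tau\circ\pi$ on $\pi^{-1}(U)$. The map $\pi$ is uniformly continuous and $\pi\circ f=\pi$, so $\pi$ is constant on the leaves of $\W^s$ and $\W^u$. Using geodesics in these leaves, we see that $\phi$ is uniformly smooth in the direction of any continuous section of $E^s$ or $E^u$.

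Each $z\in\pi^{-1}(U)$ equals $w(t)(x)$ for a unique pair $(t,x)$, which depends continuously on $z$. By Lemma~\ref{lem chart}, the curves $s\mapsto w(t+se_i)(x)$ have locally uniformly bounded derivatives of all orders, and their initial velocities form a continuous frame of $E^c$. Along them, $\phi=t+se_i$ by \eqref{eq u}. Thus $\phi$ is smooth by Lemma~\ref{lem directions}. The same curves show that $D\phi$ is surjective, with kernel $E^s\oplus E^u$.

If $\tau'$ is another such chart and $\phi'=\tau'\circ\pi$, then $\tau'\circ\tau^{-1}(t)=\phi'(w(t)(p))$ is smooth. So these charts form a smooth atlas on $N$, for which $\pi$ is a surjective submersion. As $M$ is compact, $\pi$ is a fiber bundle by Ehresmann's theorem. Its fibers are the $h$-images of the fibers of $\pi_0$, so they are closed and connected. They are preserved by $f$ and tangent to $E^s\oplus E^u$, so $f$ is Anosov on each of them.
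\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}
Let $\alpha_0(\mathbf a)$ be Anosov, and let $h$ be the conjugacy from $\alpha_0(\mathbf a)$ to $\alpha(\mathbf a)$ given by Lemma~\ref{lem stability}. Its H\"older exponent $\kappa$ does not depend on $\alpha$. For each generator $\mathbf e$ of $\ZZ^k$, the map $\alpha(\mathbf e)\circ h\circ\alpha_0(\mathbf e)^{-1}$ is another such conjugacy close to the identity, so it equals $h$. Thus $h$ conjugates the two actions.

Let $\alpha_0(\mathbf b)$ be FAOI with respect to $\pi_0$. By Proposition~\ref{prop single}, $\pi=\pi_0\circ h^{-1}$ is a smooth fiber bundle for a new smooth structure on $N$, and $\alpha(\mathbf b)$ is FAOI with respect to $\pi$. If $q$ and $\sigma$ are the data of the factor $\pi_0$, then
\[
\pi\circ\alpha(\mathbf n)=q^{\sigma(\mathbf n)}\circ\pi,\qquad \mathbf n\in\ZZ^k .
\]
Taking $\sigma(\mathbf n)=\pm1$ shows that $q^{\pm1}\circ\pi$ is smooth. Since $\pi$ is a surjective submersion, $q$ is a diffeomorphism for the new structure. So $\pi$ is a fiberwise Anosov rank-one factor of $\alpha$, with the required fibers.

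Finally, suppose that $\pi_0$ is a factor of a lift $\hat\alpha_0$, to a finite cover, of the action of a finite-index subgroup. Then $h$ has a $\kappa$-H\"older lift $\hat h$ close to the identity. The action $\hat h\circ\hat\alpha_0\circ\hat h^{-1}$ lifts the corresponding restriction of $\alpha$, so it is smooth and $C^1$-close to $\hat\alpha_0$. The previous paragraph applies to it. \qed

\subsection{Proof of Lemma~\ref{lem directions}}\label{sec directions}
We use Campanato's criterion \cite{Cam}: a continuous function $\phi$ on an open subset of $\RR^n$ is $C^r$ if, on every small ball of radius $\rho$, it is within $C\rho^{r+a}$ of a polynomial of degree at most $r$. Here $a\in(0,1)$ is fixed and $C$ is locally uniform.

Fix $r\ge1$ and a point in a chart. Make an affine change of coordinates so that this point is $0$ and $X_i(0)=e_i$. All estimates below are locally uniform in the chosen point. Let $\|\cdot\|_\rho$ be the supremum norm on $Q_\rho=[-\rho,\rho]^n$. For a polynomial $P$ of degree at most $r$, let $|P|$ be the sum of the absolute values of its coefficients, and put
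\[
\omega(P,\rho)=\|\phi-P\|_\rho+(1+|P|)\rho^{r+1/2}.
\]
It suffices to find $\theta\in(0,\frac14)$ such that, for all small $\rho$ and all $P$, some polynomial $P'$ of degree at most $r$ satisfies
\begin{equation}\label{eq decay}
\omega(P',\theta\rho)\le\theta^{r+1/4}\,\omega(P,\rho).
\end{equation}
Indeed, iterating from $P=0$ verifies Campanato's criterion with $a=\frac14$, and $r$ is arbitrary.

Write $\psi=\phi-P$ and $\omega=\omega(P,\rho)$. Below, $\eps$ denotes quantities that tend to $0$ with $\rho$. Neither $\eps$ nor $C$ depends on $P$ or $\theta$. Let $\gamma_{z,i}$ be the given curves, and let $T_{z,i}$ be the Taylor polynomial of degree $r$ of $\psi\circ\gamma_{z,i}$ at $0$. The derivative of order $r+1$ of $\psi\circ\gamma_{z,i}$ is bounded by $C(1+|P|)\le\eps\omega\rho^{-r-1}$. Hence, for $z\in Q_{\rho/2}$ and $|s|\le\rho/4$,
\begin{equation}\label{eq curves}
|\gamma_{z,i}(s)-z-se_i|\le\eps|s|,\qquad
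|\psi(\gamma_{z,i}(s))-T_{z,i}(s)|\le\eps\omega .
\end{equation}

\emph{Step 1: a Lipschitz bound.} These curves stay in $Q_\rho$, so $|T_{z,i}|\le2\omega$ on $[-\rho/4,\rho/4]$. Since $T_{z,i}$ has degree at most $r$, it follows that
\[
|(\psi\circ\gamma_{z,i})'(0)|=|T_{z,i}'(0)|\le K:=C\omega/\rho .
\]
Fix $z'\in Q_{\rho/4}$, and consider the two functions $\pm\psi(z)-3\sqrt n\,K|z-z'|$ on the ball $|z-z'|\le\rho/4$. From any $z\ne z'$, one of the curves, followed forward or backward, approaches $z'$ at initial speed at least $1/(2\sqrt n)$. Both functions increase along it, so both attain their maximum at $z'$. Thus $|\psi(z)-\psi(z')|\le C\omega|z-z'|/\rho$ on this ball.

\emph{Step 2: interpolation.} By Step~1 and \eqref{eq curves}, on every segment in $Q_{\rho/4}$ parallel to an axis, $\psi$ is within $\eps\omega$ of a polynomial of degree at most $r$. Let $I_i$ be Lagrange interpolation in the $i$th variable at $r+1$ equally spaced points of $[-\rho/4,\rho/4]$. These operators are bounded in $\|\cdot\|_{\rho/4}$ independently of $\rho$, so $\|\psi-I_i\psi\|_{\rho/4}\le\eps\omega$. The function $R=I_1\cdots I_n\psi$ is a polynomial of degree at most $r$ in each variable, and telescoping gives
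\[
\|\psi-R\|_{\rho/4}\le\eps\omega,\qquad \|R\|_{\rho/4}\le2\omega .
\]
The coefficients of $R$ of degree $j$ are therefore at most $C\omega\rho^{-j}$. Its part $S$ of total degree at most $r$ satisfies
\[
\|\psi-S\|_{\theta\rho}\le(\eps+C\theta^{r+1})\,\omega,\qquad |S|\le C\omega\rho^{-r}.
\]
With $P'=P+S$ we obtain
\[
\omega(P',\theta\rho)\le\bigl(\eps+C\theta^{r+1}+\theta^{r+1/2}\bigr)\,\omega .
\]
Choosing first $\theta$ and then $\rho$ small gives \eqref{eq decay}. \qed

\begin{remark}
A reader who prefers to quote the two regularity results used at the end of \cite{DZ} can omit this subsection. The fibers of $\pi$ have dimension $\dim E^s+\dim E^u$ and are subfoliated by $\W^s$ and $\W^u$, so they are uniformly smooth by \cite[Lemma~4.1]{KSa}. Journ\'e's lemma \cite{Jo} then applies to $\phi$, with these fibers and the discs $t\mapsto w(t)(x)$ as the two foliations.
\end{remark}

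\begin{thebibliography}{RHW14}

\bibitem[Caf89]{Caf} L.~Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem[Cam64]{Cam} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.

\bibitem[Con92]{Co} G.~Contreras, \emph{Regularity of topological and metric entropy of hyperbolic flows}, Math. Z. \textbf{210} (1992), 97--111.

\bibitem[DZ26]{DZ} D.~Damjanovi\'c and J.~Zhang, \emph{On the stability of rank-one factors for Anosov $\ZZ^k$-actions}, arXiv:2610.33228.

\bibitem[FKS13]{FKS} D.~Fisher, B.~Kalinin and R.~Spatzier, \emph{Global rigidity of higher rank Anosov actions on tori and nilmanifolds}, J. Amer. Math. Soc. \textbf{26} (2013), 167--198.

\bibitem[Fra70]{Fr} J.~Franks, \emph{Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 61--93.

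\bibitem[GKS19]{GKS} A.~Gogolev, B.~Kalinin and V.~Sadovskaya, \emph{Center foliation rigidity for partially hyperbolic toral diffeomorphisms}, arXiv:1908.03177.

\bibitem[HPS77]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Jou88]{Jo} J.-L.~Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana \textbf{4} (1988), 187--193.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[KS97]{KSp} A.~Katok and R.~Spatzier, \emph{Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions}, Proc. Steklov Inst. Math. \textbf{216} (1997), 287--314.

\bibitem[KS06]{KSa} B.~Kalinin and V.~Sadovskaya, \emph{Global rigidity for totally nonsymplectic Anosov $\ZZ^k$ actions}, Geom. Topol. \textbf{10} (2006), 929--954.

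\bibitem[Liv72]{Li} A.~N.~Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. \textbf{6} (1972), 1278--1301.

\bibitem[LMM86]{LMM} R.~de~la~Llave, J.~M.~Marco and R.~Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem[Man74]{Ma} A.~Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. \textbf{96} (1974), 422--429.

\bibitem[Mos69]{Mo} J.~Moser, \emph{On a theorem of Anosov}, J. Differential Equations \textbf{5} (1969), 411--440.

\bibitem[Pes04]{Pe} Ya.~Pesin, \emph{Lectures on partial hyperbolicity and stable ergodicity}, European Math. Soc., 2004.

\bibitem[PSW97]{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, \emph{H\"older foliations}, Duke Math. J. \textbf{86} (1997), 517--546.

\bibitem[RHW14]{RHW} F.~Rodriguez Hertz and Z.~Wang, \emph{Global rigidity of higher rank abelian Anosov algebraic actions}, Invent. Math. \textbf{198} (2014), 165--209.

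\bibitem[RT05]{RT} J.~Rauch and M.~Taylor, \emph{Regularity of functions smooth along foliations, and elliptic regularity}, J. Funct. Anal. \textbf{225} (2005), 74--93.

\bibitem[Vin25]{Vi} K.~Vinhage, \emph{Instability for rank one factors of product actions}, J. Mod. Dyn. (2025).

\end{thebibliography}

\end{document}
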